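\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pe}{\mathrm{Pe}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Batchelor--Green problem in simple shear]{The Batchelor--Green problem in simple shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batchelor and Green (1972) expressed the second order viscosity coefficient of a dilute suspension of spheres in terms of the pair distribution. They found that in simple shear this coefficient is undetermined, because the relative orbits of two spheres are closed in an open region. We show that weak Brownian motion removes the indeterminacy. Under the standard properties of the two-sphere mobility functions, the steady pair Smoluchowski equation has a unique finite energy solution at every P\'eclet number $\Pe$. This solution is bounded above and below uniformly in $\Pe$, up to the contact surface. As $\Pe\to\infty$ it converges strongly to a unique limit, which on the closed orbits is given by an elliptic equation in two first integrals. Consequently the viscosity coefficient converges, and both normal stress differences, multiplied by $\Pe$, have finite limits. In particular, the contact value $\Pe^{0.78}$ and the normal stresses $\Pe^{-0.22}$ predicted for pure straining flows do not occur in simple shear.
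\end{abstract}

\section{Introduction}

The theory of the viscosity of suspensions begins with Einstein's formula $1+\frac52\phi$, where $\phi$ is the volume fraction of the spheres. The next term, $c\phi^2$, was studied by Batchelor and Green \cite{BG1,BG2}. It depends on the distribution $p(x)$ of the relative position of two spheres. Without Brownian motion, $p$ solves a transport equation and tends to $1$ at infinity. In a pure straining flow almost all trajectories come from infinity, so $p$ is an explicit radial function $q$, and $c$ can be computed. In simple shear, the flow normally used to measure viscosity, a region of infinite volume is filled with closed trajectories. There $q$ may be multiplied by any first integral, and $c$ is undetermined. Batchelor and Green pointed out that some further mechanism, such as Brownian motion, has to be taken into account.

Batchelor \cite{B76,B77} added Brownian motion to the pair equation and found $c$ at small P\'eclet number $\Pe$. For large $\Pe$, Brady and Morris \cite{BM} gave a formal boundary layer analysis. They predicted that in pure straining motion the contact value of $p$ grows like $\Pe^{0.78}$ and the non-Newtonian stresses decay like $\Pe^{-0.22}$. Bergenholtz, Brady and Vicic \cite{BBV} solved the equation numerically in simple shear at finite $\Pe$. Work on non-Brownian suspensions in shear has either left the viscosity undetermined \cite{WD} or prescribed $p$ on the closed orbits, for instance as zero \cite{DKKA}. The rigorous second order expansions of the effective viscosity in \cite{GH,DG} take the statistics of the particles as given. We know of no earlier proof that $p$, or $c$, has a limit as $\Pe\to\infty$ in simple shear, or even stays bounded.

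That weak diffusion selects a steady state through integrals over closed orbits is the principle behind the Prandtl--Batchelor theorem \cite{B56}. In rheology, Leal and Hinch \cite{LH} used it to find the distribution of a single spheroid over its Jeffery orbits, and their paper is the closest predecessor of this one. Mathematical forms of the principle are the averaging theory of Freidlin and Wentzell \cite{FW} and the characterization of large drift limits by first integrals, due to Berestycki, Hamel and Nadirashvili \cite{BHN}. These results do not cover the pair equation. Its drift is compressible and grows at infinity, the periods of the closed orbits are unbounded, the diffusion degenerates at contact, and the natural invariant density $q$ blows up there.

In this paper we solve the selection problem for the pair equation. More precisely, take spheres of radius $1$ in the ambient flow $x_2e_1$, and put
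\[
\Omega=\{x\in\R^3: r=|x|>2\},\qquad n=\frac xr,\qquad \xi=r-2,\qquad E=\tfrac12(e_1\otimes e_2+e_2\otimes e_1).
\]
The relative velocity and the relative diffusivity of two spheres are
\begin{equation}\label{VD}
\begin{aligned}
V&=x_2e_1-\big[A(r)\,n\otimes n+B(r)(\mathrm{Id}-n\otimes n)\big]Ex,\\
D&=G(r)\,n\otimes n+H(r)(\mathrm{Id}-n\otimes n).
\end{aligned}
\end{equation}
With $\e=1/\Pe$, the steady pair distribution solves \cite{B77,BM}
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\dv(pV-\e D\nabla p)=0&&\text{in }\Omega,\\
&(pV-\e D\nabla p)\cdot n=0&&\text{on }r=2,\\
&p\to1&&\text{as }r\to\infty.
\end{aligned}
\right.
\end{equation}
Here $\Pe=\dot\gamma a^2/(2D_0)$ in terms of the shear rate, the radius and the diffusivity of one sphere. The $\phi^2$ term of the deviatoric stress, in units of the solvent shear stress, is \cite{BG2,B77}
\begin{equation}\label{stress}
\Sigma(\e)=2c_*E+\frac{15}{4\pi}\int_\Omega \cS\,(p-1)\,dx-\frac{27\e}{32\pi}\int_\Omega W\big(n\otimes n-\tfrac13\mathrm{Id}\big)(p-1)\,dx.
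\end{equation}
The constant $c_*$ is the coefficient for $p\equiv1$, $W=3(B-A)-rA'$, and
\begin{align*}
\cS={}&K(r)E+L(r)\big(n\otimes En+En\otimes n-\tfrac23(n\cdot En)\mathrm{Id}\big)\\
&+M(r)(n\cdot En)\big(n\otimes n-\tfrac13\mathrm{Id}\big).
\end{align*}
The viscosity coefficient and the normal stress differences are
\[
c(\e)=\Sigma_{12},\qquad N_1(\e)=\Sigma_{11}-\Sigma_{22},\qquad N_2(\e)=\Sigma_{22}-\Sigma_{33}.
\]

We now list the properties of the two-sphere functions that we use. Near contact let $\ell=\log(1/\xi)$. A smooth function $F(\ell,n)$ is called \emph{slowly varying}, written $F\in\cV$, if as $\ell\to\infty$
\begin{equation}\label{slow}
\nabla_n^jF=O(1),\qquad \nabla_n^j\p_\ell^kF=O(\ell^{-k-1})\qquad(j\ge0,\ k\ge1),
\end{equation}
uniformly in $n\in S^2$. Such a function has a limit at contact. Bounded rational functions of $\ell$ are slowly varying, and so is $\xi^\gamma\ell^k$ for $\gamma>0$. We assume:
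\begin{itemize}
\item[(H1)] $A,B,G,H,K,L,M$ are smooth on $(2,\infty)$, with $A<1$, $0<B<1$ and $G,H>0$.
\item[(H2)] $(1-A)/\xi$, $B$, $G/\xi$, $H$, $K$, $L$, $M$ are slowly varying. The first four have positive limits at contact, and the limit of $B$ is less than $1$.
\item[(H3)] As $r\to\infty$, the functions $A,B,K,L,M$ are $O(r^{-3})$, and $G-1$, $H-1$ are $O(r^{-1})$. Each derivative gains a factor $r^{-1}$.
\end{itemize}
These are the signs of the tabulated functions and the form of their lubrication and far field expansions, differentiated term by term; see \cite{BG1,B76,JO,KK}. The four limits in (H2) are approximately $4.077$, $0.406$, $2$ and $0.40$. We take (H1)--(H3) as part of the model and do not derive them from the Stokes equations.

Next we recall the description of the trajectories from \cite{BG1,BG2}. Set
\begin{equation}\label{defq}
\varphi(r)=\exp\int_r^\infty\frac{A-B}{1-A}\frac{d\rho}{\rho},\qquad q=\frac1{(1-A)\varphi^3},\qquad y=\frac x\varphi,\qquad s=|y|.
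\end{equation}
The map $r\mapsto s$ is an increasing bijection of $(2,\infty)$ onto $(0,\infty)$. Regarding $B$ as a function of $s$, put
\begin{equation}\label{defJ}
\Psi(s)=\int_0^s\frac{B(s')}{1-B(s')}\,s'\,ds',\qquad J=y_2^2+\Psi(s),\qquad z=y_3.
\end{equation}
Then $\Psi_\infty=\lim_{s\to\infty}\Psi(s)$ is finite, and $J$, $z$ are first integrals of $V$. The region of closed orbits is $\Omega_c=\{J<\Psi_\infty\}$. Its orbits are labelled by
\[
(I_1,I_2)=(J,z)\in\mathcal D=\{\Psi(|z|)<J<\Psi_\infty\}.
\]

Finally we fix the solution class. Write $|\eta|_D^2=D\eta\cdot\eta$ for $\eta\in\R^3$, and
\[
\|\psi\|^2=\int_\Omega|\nabla\psi|_D^2\,dx,\qquad
\cH=\big\{\psi\in H^1_{\rm loc}(\Omega):\ \|\psi\|<\infty,\ \psi\in L^6(\{r>3\})\big\}.
\]
A \emph{weak solution} of \eqref{eq} is a function $p\in1+\cH$ such that
\begin{equation}\label{weak}
\e\int_\Omega D\nabla p\cdot\nabla\psi\,dx=\int_\Omega p\,V\cdot\nabla\psi\,dx
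\end{equation}
for all $\psi\in\cH$ with bounded support. The test functions need not vanish at $r=2$, which expresses the condition of zero flux. The space of first integrals with finite energy is
\[
\cK=\{\psi\in\cH:\ V\cdot\nabla\psi=0\}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Assume (H1)--(H3). For every $\e>0$, problem \eqref{eq} has exactly one weak solution $p_\e$. There is a constant $C$, independent of $\e$, such that
\begin{equation}\label{bounds}
C^{-1}\le p_\e\le C\quad\text{in }\Omega,\qquad \|p_\e-1\|\le C.
\end{equation}
There is exactly one $p_0\in1+\cH$ satisfying
\begin{equation}\label{select}
\dv(p_0V)=0,\qquad \int_\Omega D\nabla p_0\cdot\nabla\psi\,dx=0\quad\text{for all }\psi\in\cK,
\end{equation}
and $\|p_\e-p_0\|\to0$ as $\e\to0$. Moreover, the following statements hold.

(i) We have $p_0=q$ outside $\Omega_c$ and $p_0=q\,h(J,z)$ in $\Omega_c$. The function $h$ is a smooth positive solution in $\mathcal D$ of the elliptic equation
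\begin{equation}\label{avg}
\sum_{i=1}^2\frac{\p}{\p I_i}\Big(\sum_{j=1}^2a_{ij}\frac{\p h}{\p I_j}+b_ih\Big)=0,
\end{equation}
whose coefficients are the following integrals over one period of the orbit:
\[
a_{ij}=\oint D\nabla I_i\cdot\nabla I_j\,dt,\qquad b_i=\oint D\nabla\log q\cdot\nabla I_i\,dt.
\]

(ii) The viscosity coefficient converges:
\[
\lim_{\e\to0}c(\e)=c_*+\frac{15}{4\pi}\int_\Omega\cS_{12}\,(p_0-1)\,dx.
\]

(iii) For $i=1,2$, with the explicit functions $\chi_i\in\cH$ of Proposition \ref{corr},
\[
\lim_{\e\to0}\frac{N_i(\e)}{\e}=\frac{15}{4\pi}\int_\Omega D\nabla p_0\cdot\nabla\chi_i\,dx-\frac{27}{32\pi}\int_\Omega W(n_i^2-n_{i+1}^2)(p_0-1)\,dx.
\]
\end{theorem}

\begin{remark}
The boundary conditions for \eqref{avg} are contained in \eqref{select}. The traces of $p_0$ from the two sides of the separatrix agree, which means $h=1$ on $J=\Psi_\infty$. On the rest of $\p\mathcal D$ the test functions are free, which gives the natural condition of zero flux.
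\end{remark}

\begin{remark}
For the physical values in (H2), $q=\xi^{-\gamma+o(1)}$ at contact with $\gamma\approx0.78$; see \eqref{logq}. Since $C^{-1}\le p_0\le C$, neither $p=q$ nor $p=0$ is selected on the closed orbits. By \eqref{bounds} and (iii), the pure strain exponents of \cite{BM} do not describe the limit $\Pe\to\infty$ in simple shear. They may still be visible at moderate $\Pe$, because open orbits reach gaps of about $4\times10^{-5}$ \cite{AM}.
\end{remark}

\begin{remark}
The theorem concerns the pair model \eqref{eq}--\eqref{stress}, in which $\phi\to0$ is taken before $\Pe\to\infty$. We do not derive this model from the many-particle dynamics. We also do not evaluate the limits numerically, prove a rate in (ii), or claim that the limits in (iii) are nonzero.
\end{remark}

We describe the main steps of the proof.

{\bf Step 1: Bounded invariant densities.} The usual substitution $p=qf$ makes the transport term antisymmetric. However, $q$ is unbounded and has infinite energy. Near contact the orbits are closed and each of them stays at a comparable gap. We can therefore cancel the singularity of $q$ by a first integral. A further logarithmic factor gives two densities $m_\pm$, bounded above and below, such that
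\[
\dv(m_\pm V)=0,\qquad \pm\dv(D\nabla m_\pm)\le Cr^{-5}.
\]

{\bf Step 2: Estimates independent of $\e$.} Put $f=p/m_\pm$. The transport term has no flux across the level sets of $f$, so
\[
\int_\Omega D\nabla p\cdot\nabla T(f)\,dx=0
\]
for Lipschitz functions $T$ with $T(1)=0$. This identity does not contain $\e$. The choice $T'(f)=f^{-2}$ on a half-line turns it into an energy inequality for truncations of $\log f$. Stampacchia's iteration \cite{St} then gives \eqref{bounds}. Uniqueness follows from small truncations, as in \cite{BGM}.

{\bf Step 3: Selection and stresses.} The transport term also vanishes against first integrals, and this yields \eqref{select}, in the spirit of \cite{BHN}. No estimate for the boundary layer at the separatrix is needed. For the normal stresses we solve $V\cdot\nabla\chi_i=\cS_{ii}-\cS_{i+1,i+1}$ explicitly, on open and closed orbits at once. Testing with $\chi_i$ produces the factor $\e$.

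Section 2 constructs $m_\pm$ and $\chi_i$. Section 3 proves the uniform estimates. In Section 4 we solve \eqref{eq}, pass to the limit and prove Theorem \ref{main}. The appendices contain elementary facts about $\cV$ and $\cH$. Throughout, $C$ is independent of $\e$, and spatial integrals are over $\Omega$ unless stated otherwise.

\section{Construction of invariant densities and correctors}

\subsection{Pair trajectories}

The next lemma is a convenient form of the computations in \cite{BG1,BG2}.

\begin{lemma}\label{orbits}
The map $x\mapsto y$ is a diffeomorphism of $\Omega$ onto $\R^3\setminus\{0\}$. The functions $J,z$ are first integrals of $V$, and $\dv(qV)=0$. For $(J,z)\in\mathcal D$, the joint level set is one periodic orbit. For $J>\Psi_\infty$, it consists of two orbits, both escaping to infinity. These orbits cover $\Omega$ up to a null set, and on each family
\begin{equation}\label{measure}
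q\,dx=\tfrac12\,dJ\,dz\,dt,
\end{equation}
where $t$ is the time along the orbit.
\end{lemma}

\begin{proof}
By \eqref{defq},
\begin{equation}\label{ds}
\frac{d\log s}{dr}=\frac{1-B}{(1-A)r}>0.
\end{equation}
The right side is comparable to $1/\xi$ at contact, and $s/r\to1$ at infinity. This gives the first assertion. The Jacobian is $(s/r)^2s'(r)=(1-B)q$, so $q\,dx=dy/(1-B)$.

Along a trajectory we have
\[
\dot x=x_2e_1-BEx-(A-B)n_1n_2\,x,\qquad \dot r=(1-A)r\,n_1n_2.
\]
Hence $\frac{d}{dt}\log\varphi=-(A-B)n_1n_2$ and $\dot y=y_2e_1-BEy$. Since
\[
\p_{y_1}J=\frac{B}{1-B}\,y_1,\qquad \p_{y_2}J=\frac{2-B}{1-B}\,y_2,
\]
the motion is
\[
\dot y_1=\frac{1-B}2\,\p_{y_2}J,\qquad \dot y_2=-\frac{1-B}2\,\p_{y_1}J,\qquad \dot y_3=0.
\]
This is a time change of a Hamiltonian system in each plane $y_3=z$. It preserves $J$, $z$ and $dy/(1-B)$, and \eqref{measure} follows.

In such a plane $J$ has no critical point off the $y_3$-axis, and it increases strictly along every ray from that axis. It starts from $\Psi(|z|)$. It tends to $\Psi_\infty$ on the two rays $y_2=0$ and to $+\infty$ on all others. Thus each level between $\Psi(|z|)$ and $\Psi_\infty$ is one closed curve. A level $J>\Psi_\infty$ consists of two unbounded graphs over the $y_1$-axis, on which $|\dot y_1|$ is bounded above and below. Only the $y_3$-axis and the surface $J=\Psi_\infty$ remain.
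\end{proof}

\subsection{A first integral near contact}

Put $\tau=-\log s$. We regard radial functions as functions of $\tau\in\R$, and contact corresponds to $\tau\to+\infty$. By \eqref{ds} and (H2),
\begin{equation}\label{kappa}
\kappa:=\frac{d\tau}{d\ell}=\frac{(1-B)\xi}{(1-A)r}
\end{equation}
is slowly varying with a positive limit $\kappa_0$. By Lemma \ref{calc}, we may replace $\ell$ by $\tau$ in \eqref{slow}. The same lemma shows that
\[
\beta:=\frac{\Psi}{s^2}=\int_0^\infty\frac{B}{1-B}(\tau+t)\,e^{-2t}\,dt
\]
is slowly varying, and its limit is positive. Define the first integral
\begin{equation}\label{theta}
\theta=-\tfrac12\log(J+z^2)=\tau-\sigma,\qquad \sigma=\tfrac12\log(n_2^2+n_3^2+\beta)\in\cV.
\end{equation}
Fix $\theta_0\ge1$ with $e^{-2\theta_0}<\Psi_\infty$. On the set
\[
U=\{\theta\ge\theta_0\}
\]
we have $\Psi\le J\le e^{-2\theta_0}$, so $U$ is a bounded subset of $\Omega_c$. Let $\zeta$ be a smooth function with $\zeta=0$ on $(-\infty,\theta_0]$ and $\zeta=1$ on $[\theta_0+1,\infty)$.

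\begin{lemma}\label{sharp}
Let $F$ be a smooth function of $\tau\in\R$ with $F'\in\cV$, and put
\[
F^\sharp=F(\tau)-\zeta(\theta)F(\theta).
\]
Then $F^\sharp\in\cV$, $V\cdot\nabla F^\sharp=V\cdot\nabla F$ in $\Omega$, and $F^\sharp=F$ outside $U$.
\end{lemma}

\begin{proof}
The subtracted term is a first integral supported in $U$. Near contact $\zeta(\theta)=1$, and \eqref{theta} gives $F^\sharp=\sigma\int_0^1F'(\tau-t\sigma)\,dt$. This belongs to $\cV$ by Lemma \ref{calc}.
\end{proof}

\subsection{Bounded invariant densities}

Since $\log\varphi=\log r+\tau$, we have
\begin{equation}\label{logq}
\log q=\ell-3\tau-\log\frac{1-A}{\xi}-3\log r.
\end{equation}
In particular $q=\xi^{-(1-3\kappa_0)+o(1)}$, and $\p_\tau\log q\in\cV$. We define
\begin{equation}\label{defm}
m_\pm=\exp\big((\log q)^\sharp\mp\zeta(\theta)\theta^{-1/2}\big).
\end{equation}

\begin{proposition}\label{dens}
The functions $m_\pm$ are smooth in $\Omega$, equal to $q$ outside $U$, and satisfy
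\begin{equation}\label{mprop}
C^{-1}\le m_\pm\le C,\qquad \dv(m_\pm V)=0,\qquad \pm\dv(D\nabla m_\pm)\le Cr^{-5}.
\end{equation}
Moreover $m_\pm-1\in\cH$, and multiplication by $m_\pm$ is an isomorphism of $\cH$.
\end{proposition}

\begin{proof}
Let $m=m_\pm$. The quotient $m/q$ is a function of $\theta$, so $\dv(mV)=0$. For large $r$ we have $m=q$, and (H3) gives
\[
m-1=O(r^{-3}),\qquad \nabla m=O(r^{-4}),\qquad \dv(D\nabla m)=O(r^{-5}).
\]
It remains to consider a neighbourhood of the contact surface.

There $\log m=\mu\mp\theta^{-1/2}$ with $\mu\in\cV$, by Lemma \ref{sharp}. Hence $\log m$ and its angular derivatives are bounded. By \eqref{theta}, $\p_\tau\theta=1+O(\tau^{-2})$ and $\p_\tau^2\theta=O(\tau^{-3})$. Therefore
\begin{equation}\label{dm}
\frac{\p_\tau m}m=O(\tau^{-3/2}),\qquad \frac{\p_\tau^2m}m=\mp\frac34\tau^{-5/2}+O(\tau^{-3}).
\end{equation}
Using $\p_r=-\xi^{-1}\p_\ell$ and $\p_\ell=\kappa\p_\tau$, we compute
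\begin{align*}
\dv(D\nabla m)&=\frac1{r^2\xi}\,\p_\ell\Big(r^2\frac G\xi\,\p_\ell m\Big)+\frac H{r^2}\Delta_nm\\
&=\frac1\xi\Big(\kappa^2\frac G\xi\,\p_\tau^2m+O(\tau^{-2})\,\p_\tau m\Big)+O(1)\\
&=\mp\frac m\xi\Big(\frac34\kappa^2\frac G\xi\,\tau^{-5/2}+O(\tau^{-3})\Big)+O(1).
\end{align*}
The coefficient $\kappa^2G/\xi$ has a positive limit and $\tau$ is comparable to $\ell$. Thus $\pm\dv(D\nabla m_\pm)<0$ for small $\xi$, which completes the proof of \eqref{mprop}.

By \eqref{dm}, $|\nabla m|_D^2\le C\xi^{-1}\ell^{-3}$ near contact. This is integrable, so $m-1\in\cH$. Together with $\nabla m=O(r^{-4})$ and Lemma \ref{space}(b), it also gives
\[
\int\psi^2|\nabla m|_D^2\,dx\le C\|\psi\|^2\qquad(\psi\in\cH).
\]
Hence multiplication by $m$ and by $1/m$ is bounded on $\cH$.
\end{proof}

\subsection{Correctors for the normal stresses}

Set $\cN_i=\cS_{ii}-\cS_{i+1,i+1}$ for $i=1,2$. Since $n\cdot En=n_1n_2$,
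\[
\cN_1=n_1n_2\,M(1-2n_2^2-n_3^2),\qquad \cN_2=n_1n_2\big(L+M(n_2^2-n_3^2)\big).
\]

\begin{proposition}\label{corr}
There are smooth functions $\chi_1,\chi_2\in\cH$, even in $x_1$ and $O(r^{-3})$ at infinity, such that $V\cdot\nabla\chi_i=\cN_i$ in $\Omega$.
\end{proposition}

\begin{proof}
Each $\cN_i$ has the form $n_1n_2(k_1+k_2n_2^2+k_3n_3^2)$, with radial coefficients $k_j$ that are slowly varying at contact and $O(r^{-3})$ at infinity. Define
\[
F_1(\tau)=-\int_{-\infty}^\tau\frac{k_1-k_2\beta}{1-B}\,dt,\qquad
F_j(\tau)=-\int_{-\infty}^\tau\frac{k_j}{1-B}\,e^{2t}\,dt\quad(j=2,3),
\]
where the integrands are evaluated at $\tau=t$. Put
\begin{equation}\label{chi}
\chi_i=F_1^\sharp+JF_2+z^2F_3.
\end{equation}
This function is even in $x_1$. By \eqref{ds}, $V\cdot\nabla\tau=-(1-B)n_1n_2$. Also $Je^{2\tau}=n_2^2+\beta$ and $z^2e^{2\tau}=n_3^2$. As $J$ and $z$ are first integrals,
\[
V\cdot\nabla\chi_i=n_1n_2\big(k_1-k_2\beta+k_2(n_2^2+\beta)+k_3n_3^2\big)=\cN_i.
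\]

At infinity $F_1=O(r^{-3})$, $F_2,F_3=O(r^{-5})$ and $J,z^2=O(r^2)$, and their gradients gain a factor $r^{-1}$. Hence $\chi_i=O(r^{-3})$ and $\nabla\chi_i=O(r^{-4})$.

At contact $F_1^\sharp\in\cV$ by Lemma \ref{sharp}. The other terms in \eqref{chi} are $(n_2^2+\beta)e^{-2\tau}F_2$ and $n_3^2e^{-2\tau}F_3$, which lie in $\cV$ by Lemma \ref{calc}(c). Thus $|\nabla\chi_i|_D^2\le C\xi^{-1}\ell^{-4}$ there, and $\chi_i\in\cH$.
\end{proof}

\section{Uniform estimates}

In this section $m$ is either $m_+$ or $m_-$. Since $V\cdot n=O(\xi)$, on bounded subsets of $\Omega$ we have
\begin{equation}\label{Vbound}
|V\cdot\eta|\le C|\eta|_D\qquad(\eta\in\R^3),
\end{equation}
with a constant depending on the set. Let $g,\psi\in\cH$, with $\psi$ of bounded support. By \eqref{Vbound}, $\dv(mV)=0$ and the density of $C_c^\infty(\Omega)$ in $\cH$,
\begin{equation}\label{skew}
\int mV\cdot\nabla\psi\,dx=0,\qquad \int g\,mV\cdot\nabla\psi\,dx=-\int\psi\,mV\cdot\nabla g\,dx.
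\end{equation}
By Proposition \ref{dens}, every $p\in1+\cH$ can be written as $p=m(1+g)$ with $g\in\cH$. Equation \eqref{weak} then becomes
\begin{equation}\label{weakg}
\e\int D\nabla p\cdot\nabla\psi\,dx=-\int\psi\,mV\cdot\nabla g\,dx.
\end{equation}

For $2<R\le\infty$, let $\cH_R$ consist of the elements of $\cH$ that vanish for $r>R$, so that $\cH_\infty=\cH$. We fix smooth radial cutoffs $\eta_\rho=\eta_1(x/\rho)$, equal to $1$ for $r\le\rho$ and to $0$ for $r\ge2\rho$. Since $|V|\le Cr$,
\begin{equation}\label{cut}
|V\cdot\nabla\eta_\rho|\le C\,\mathbf 1_{\{\rho<r<2\rho\}}.
\end{equation}

\subsection{Cancellation of the transport term}

\begin{lemma}\label{cancel}
Let $P\in\cH$ and $g\in\cH_R$ satisfy
\begin{equation}\label{Pg}
\e\int D\nabla P\cdot\nabla\psi\,dx=-\int\psi\,mV\cdot\nabla g\,dx
\end{equation}
for all $\psi\in\cH_R$ with bounded support. Then
\begin{equation}\label{PB}
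\int D\nabla P\cdot\nabla\psi\,dx=0
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $\psi=T(g)$, where $T:\R\to\R$ is Lipschitz and $T(0)=0$;
\item[(b)] $\psi\in\cK\cap\cH_R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S_\delta(t)=\sgn(t)(|t|-\delta)_+$. As $\delta\to0$,
\[
\|\psi-S_\delta(\psi)\|^2=\int_{\{0<|\psi|<\delta\}}|\nabla\psi|_D^2\,dx\to0.
\]
Both classes of test functions are preserved by $S_\delta$. By Lemma \ref{space}(b), the set where an element of $\cH$ exceeds $\delta$ in modulus has finite measure. We may therefore assume in case (a) that $T$ vanishes near $0$, and in case (b) that $\psi$ vanishes outside a set of finite measure. Note also that elements of $\cH$ are square integrable on sets of finite measure.

We use $\eta_\rho\psi$ in \eqref{Pg}. As $\rho\to\infty$, the left side tends to $\e\int D\nabla P\cdot\nabla\psi\,dx$.

In case (a), put $\Theta(t)=\int_0^tT$. The right side equals
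\[
-\int\eta_\rho\,T(g)\,mV\cdot\nabla g\,dx=\int\Theta(g)\,mV\cdot\nabla\eta_\rho\,dx.
\]
This identity is clear for $g\in C_c^\infty(\Omega)$ and extends to $\cH$ by \eqref{Vbound}. For some $\delta'>0$ we have $|\Theta(g)|\le Cg^2\mathbf 1_{\{|g|>\delta'\}}$, so $\Theta(g)\in L^1(\Omega)$. By \eqref{cut}, the right side tends to zero.

In case (b), \eqref{skew} and $V\cdot\nabla\psi=0$ show that the right side equals $\int g\psi\,mV\cdot\nabla\eta_\rho\,dx$. This tends to zero because $g\psi\in L^1(\Omega)$.
\end{proof}

\subsection{A uniqueness criterion}

\begin{lemma}\label{unique}
Let $g\in\cH$. If $\int D\nabla(mg)\cdot\nabla T(g)\,dx=0$ for all Lipschitz $T$ with $T(0)=0$, then $g=0$.
\end{lemma}

\begin{proof}
Take $T_\delta(t)=\max(-\delta,\min(t,\delta))$. The gradient of $T_\delta(g)$ vanishes almost everywhere outside $Z_\delta=\{0<|g|<\delta\}$. Hence
\begin{align*}
\int m|\nabla T_\delta(g)|_D^2\,dx&=-\int_{Z_\delta}g\,D\nabla m\cdot\nabla T_\delta(g)\,dx\\
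&\le\delta\Big(\int_{Z_\delta}|\nabla m|_D^2\,dx\Big)^{1/2}\|T_\delta(g)\|.
\end{align*}
Since $|\nabla m|_D\in L^2(\Omega)$, we get $\|T_\delta(g)/\delta\|\to0$ as $\delta\to0$. By Lemma \ref{space}(b), $T_\delta(g)/\delta\to0$ in $L^4_{\rm loc}$. Its pointwise limit is $\sgn g$, so $g=0$.
\end{proof}

\subsection{$L^\infty$ and energy estimates}

We use Stampacchia's lemma \cite[Lemme 4.1]{St} in the following form. Suppose that $\mu\ge0$ is nonincreasing on $[0,\infty)$ and
\begin{equation}\label{stamp}
(k'-k)^4\mu(k')\le C_0\,\mu(k)^3\qquad(k'>k\ge0).
\end{equation}
Then $\mu(k)=0$ whenever $k^4>2^6C_0\,\mu(0)^2$.

\begin{proposition}\label{apriori}
Let $p\in1+\cH$. Suppose that, for both $f=p/m_+$ and $f=p/m_-$,
\begin{equation}\label{level}
\int D\nabla p\cdot\nabla T(f)\,dx=0\quad\text{for all Lipschitz $T$ with $T(1)=0$}.
\end{equation}
Then $C^{-1}\le p\le C$ and $\|p-1\|\le C$, where $C$ depends only on $A,B,G,H$.
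\end{proposition}

\begin{proof}
Let $d\lambda=r^{-5}dx$, a finite measure on $\Omega$. Lemma \ref{space}(b) gives
\begin{equation}\label{sob}
\|v\|_{L^4(\lambda)}\le C\|v\|\qquad(v\in\cH).
\end{equation}
The last inequality in \eqref{mprop} gives
\begin{equation}\label{super}
\mp\int D\nabla m_\pm\cdot\nabla v\,dx\le C\int v\,d\lambda
\end{equation}
for nonnegative $v\in C_c^\infty(\Omega)$, and by density for all nonnegative $v\in\cH$. Where $f>0$, we have
\begin{equation}\label{logid}
D\nabla p\cdot f^{-2}\nabla f=m|\nabla\log f|_D^2+D\nabla m\cdot\nabla\log f.
\end{equation}

{\bf Upper bound.} Take $m=m_+$ and $w=\log\max(f,1)$. For $k\ge0$, let $v_k=(w-k)_+\in\cH$. In \eqref{level} choose $T'(t)=t^{-2}\mathbf 1_{\{t>e^k\}}$. By \eqref{logid} and \eqref{super},
\[
\int m_+|\nabla v_k|_D^2\,dx=-\int D\nabla m_+\cdot\nabla v_k\,dx\le C\int v_k\,d\lambda.
\]
Put $\mu(k)=\lambda(\{w>k\})$. By \eqref{sob} and H\"older's inequality,
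\[
\|v_k\|_{L^4(\lambda)}^2\le C\|v_k\|_{L^4(\lambda)}\,\mu(k)^{3/4}.
\]
Since $v_k\ge k'-k$ on $\{w>k'\}$, this implies \eqref{stamp}. As $\mu(0)\le\lambda(\Omega)$, we obtain $w\le C$, and hence $p\le C$.

{\bf Lower bound.} Take $m=m_-$ and fix $N>0$. Put
\[
w=-\log\max\big(e^{-N},\min(f,1)\big),\qquad v_k=(w-k)_+\in\cH.
\]
In \eqref{level} choose $T'(t)=t^{-2}\mathbf 1_{\{e^{-N}<t<e^{-k}\}}$. On the corresponding set $\nabla\log f=-\nabla v_k$. Therefore
\[
\int m_-|\nabla v_k|_D^2\,dx=\int D\nabla m_-\cdot\nabla v_k\,dx\le C\int v_k\,d\lambda.
\]
As above, $w\le C$, with $C$ independent of $N$. Taking $N>C$ gives $f\ge e^{-C}$, and so $p$ is bounded below by a positive constant.

{\bf Energy bound.} Take $m=m_+$ and $T(t)=t-1$. Then
\begin{equation}\label{energy}
\int m|\nabla f|_D^2\,dx=-\int f\,D\nabla m\cdot\nabla f\,dx\le\|f\|_{L^\infty}\|m-1\|\,\|f-1\|.
\end{equation}
Thus $\|f-1\|\le C$. Since $p-1=m(f-1)+(m-1)$, the result follows from Proposition \ref{dens}.
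\end{proof}

\section{Existence and the limit of large P\'eclet number}

\subsection{Existence and uniqueness}

\begin{proposition}\label{exist}
For every $\e>0$, problem \eqref{eq} has a unique weak solution $p_\e$. It satisfies \eqref{bounds} and \eqref{level}, and
\begin{equation}\label{orth}
\int D\nabla p_\e\cdot\nabla\psi\,dx=0\qquad(\psi\in\cK).
\end{equation}
\end{proposition}

\begin{proof}
Take a finite $R$ so large that $U\subset\{r<R\}$. We look for $p^R=m_++P$, with $P\in\cH_R$, which satisfies \eqref{weak} for all $\psi\in\cH_R$. By \eqref{skew}, this means
\[
\e\int D\nabla P\cdot\nabla\psi\,dx-\int P\,V\cdot\nabla\psi\,dx=-\e\int D\nabla m_+\cdot\nabla\psi\,dx.
\]
The first term is coercive on $\cH_R$. The second is a compact perturbation, by \eqref{Vbound} and Lemma \ref{space}(c). If $P$ solves the homogeneous equation, then $P$ and $g=P/m_+$ satisfy \eqref{Pg}. Lemmas \ref{cancel}(a) and \ref{unique} give $P=0$. By the Fredholm alternative, $p^R$ exists.

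Since $m_+=m_-$ for $r\ge R$, both functions $p^R/m_\pm-1$ lie in $\cH_R$. Formula \eqref{weakg} and Lemma \ref{cancel}(a), applied with $p^R-1$ in place of $P$, show that $p^R$ satisfies \eqref{level}. Proposition \ref{apriori} gives \eqref{bounds} for $p^R$, uniformly in $R$ and $\e$. Along a sequence $R\to\infty$, the functions $p^R-1$ converge weakly in $\cH$ and strongly in $L^2$ on bounded sets. The limit gives a weak solution $p_\e$ satisfying \eqref{bounds}.

Lemma \ref{cancel} with $R=\infty$ yields \eqref{level} and \eqref{orth} for $p_\e$. Finally, if $P$ is the difference of two weak solutions, then $P$ and $g=P/m_+$ satisfy \eqref{Pg} with $R=\infty$. Lemmas \ref{cancel}(a) and \ref{unique} again give $P=0$.
\end{proof}

\subsection{Selection of the limit}

From now on $m=m_+$ and $p_\e=m(1+g_\e)$.

\begin{proposition}\label{limit}
Problem \eqref{select} has a unique solution $p_0\in1+\cH$, and $\|p_\e-p_0\|\to0$ as $\e\to0$.
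\end{proposition}

\begin{proof}
The difference of two solutions of \eqref{select} has the form $mg$ with $g\in\cK$. Then $T(g)\in\cK$ for every Lipschitz $T$ with $T(0)=0$. Lemma \ref{unique} gives $g=0$, which proves uniqueness.

By \eqref{bounds}, the family $g_\e$ is bounded in $\cH\cap L^\infty$. Every sequence $\e\to0$ has a subsequence along which $g_\e\to g_0$ weakly in $\cH$ and almost everywhere. For fixed $\psi$, the left side of \eqref{weakg} tends to zero. Hence $V\cdot\nabla g_0=0$, and $p_0=m(1+g_0)$ satisfies $\dv(p_0V)=0$. Identity \eqref{orth} passes to the weak limit. Thus $p_0$ solves \eqref{select}.

It remains to prove strong convergence. The equality in \eqref{energy} reads
\[
\int m|\nabla g_\e|_D^2\,dx=-\int(1+g_\e)\,D\nabla m\cdot\nabla g_\e\,dx.
\]
By dominated convergence, $(g_\e-g_0)|\nabla m|_D\to0$ in $L^2(\Omega)$. The right side therefore tends to
\[
-\int(1+g_0)\,D\nabla m\cdot\nabla g_0\,dx=\int m|\nabla g_0|_D^2\,dx,
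\]
where we used \eqref{select} with $\psi=g_0\in\cK$. Weak convergence and convergence of these equivalent Hilbert norms give $g_\e\to g_0$ in $\cH$, and hence $\|p_\e-p_0\|\to0$. Since the limit is unique, the whole family converges.
\end{proof}

\begin{proposition}\label{structure}
The limit $p_0$ has the form stated in Theorem \ref{main}(i).
\end{proposition}

\begin{proof}
In the coordinates $(J,z,t)$ of Lemma \ref{orbits} we have $\p_tg_0=0$. So $g_0$ is constant on almost every orbit. An open orbit spends infinite time in $\{r>3\}$, where $q$ is bounded and $g_0\in L^6$. By \eqref{measure}, $g_0=0$ almost everywhere outside $\Omega_c$. There $m=q$, and so $p_0=q$.

In $\Omega_c$ the quotient $p_0/q$ is a first integral, and each level set of $(J,z)$ is a single orbit. Hence $p_0=q\,h(J,z)$ with $h\in H^1_{\rm loc}(\mathcal D)$. For $\tilde\psi\in C_c^\infty(\mathcal D)$, the function $\psi=\tilde\psi(J,z)$ belongs to $C_c^\infty(\Omega)\cap\cK$. By \eqref{select} and \eqref{measure},
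\[
0=\int D(\nabla h+h\nabla\log q)\cdot\nabla\psi\;q\,dx
=\frac12\int_{\mathcal D}\sum_i\Big(\sum_ja_{ij}\frac{\p h}{\p I_j}+b_ih\Big)\frac{\p\tilde\psi}{\p I_i}\,dJ\,dz.
\]
This is the weak form of \eqref{avg}. The coefficients are smooth in $\mathcal D$. The matrix $(a_{ij})$ is positive definite, because $\nabla J$ and $\nabla z$ are linearly independent on every periodic orbit. Elliptic regularity shows that $h$ is smooth. It is positive because the lower bound in \eqref{bounds} passes to the limit.
\end{proof}

\subsection{An identity for the normal stresses}

By (H2) and (H3), the functions $\cS$ and $W$ are bounded and $O(r^{-3})$. They therefore lie in $L^{6/5}(\Omega)\cap L^\infty(\Omega)$. By Lemma \ref{space}(b), both integrals in \eqref{stress} converge absolutely and are continuous linear functionals of $p-1\in\cH$.

\begin{proposition}\label{normal}
For every $\e>0$ and $i=1,2$,
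\[
\int\cN_i\,(p_\e-1)\,dx=\e\int D\nabla p_\e\cdot\nabla\chi_i\,dx.
\]
\end{proposition}

\begin{proof}
Use $\psi=\eta_\rho\chi_i$ in \eqref{weak}. By Proposition \ref{corr},
\[
V\cdot\nabla\psi=\eta_\rho\cN_i+\chi_i\,V\cdot\nabla\eta_\rho.
\]
The function $\chi_i$ is even in $x_1$, while $\cN_i$ and $V\cdot n$ are odd. So $V\cdot\nabla\psi$ is odd in $x_1$ and has integral zero. Consequently
\[
\e\int D\nabla p_\e\cdot\nabla(\eta_\rho\chi_i)\,dx=\int\eta_\rho\cN_i(p_\e-1)\,dx+\int(p_\e-1)\chi_i\,V\cdot\nabla\eta_\rho\,dx.
\]
At infinity $p_\e-1\in L^6$ and $\chi_i\in L^{6/5}$. By \eqref{cut}, the last integral tends to zero as $\rho\to\infty$, and the identity follows.
\end{proof}

We can now collect these results.

\begin{proof}[Proof of Theorem \ref{main}]
Existence, uniqueness and \eqref{bounds} are given by Proposition \ref{exist}. The convergence to the unique solution of \eqref{select} is Proposition \ref{limit}, and (i) is Proposition \ref{structure}. Statement (ii) follows from the continuity of the two integrals in \eqref{stress}, the second of which is multiplied by $\e$.

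The diagonal entries of $E$ vanish, so \eqref{stress} and Proposition \ref{normal} give
\[
\frac{N_i(\e)}\e=\frac{15}{4\pi}\int D\nabla p_\e\cdot\nabla\chi_i\,dx-\frac{27}{32\pi}\int W(n_i^2-n_{i+1}^2)(p_\e-1)\,dx.
\]
Letting $\e\to0$ proves (iii).
\end{proof}

\section{Appendix}

{\bf Appendix A: Slowly varying functions.}

\begin{lemma}\label{calc}
(a) The class $\cV$ is closed under sums, products and $\p_\ell$. It is closed under composition with any function that is smooth near the limiting values at contact. It does not change if $\ell$ is replaced by $\tau$ in \eqref{slow}.

(b) If $F\in\cV$ is radial and $\sigma\in\cV$, then $\int_0^1F(\tau-t\sigma)\,dt\in\cV$.

(c) If $F\in\cV$ is radial and $\tau_1$ is fixed, then the functions
\[
\int_0^\infty F(\tau+t)e^{-2t}\,dt,\qquad \int_{\tau_1}^\tau F(t)e^{-2(\tau-t)}\,dt,\qquad e^{-2\tau}
\]
belong to $\cV$.
\end{lemma}

\begin{proof}
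(a) The closure properties follow from the Leibniz and chain rules. In particular, the function $\kappa$ in \eqref{kappa} and its reciprocal lie in $\cV$, and $\tau/\ell\to\kappa_0>0$. By induction,
\[
\p_\tau^k=(\kappa^{-1}\p_\ell)^k=\sum_{i=1}^kc_{ki}\,\p_\ell^i,\qquad c_{ki}=O(\ell^{i-k}),
\]
with radial coefficients. So \eqref{slow} in $\ell$ implies \eqref{slow} in $\tau$. This applies to $\kappa$ itself, and the same argument with $\p_\ell=\kappa\p_\tau$ gives the converse.

(b) Put $u=\tau-t\sigma$. A derivative of $u$ of positive total order, containing $l\ge0$ derivatives in $\tau$, is $O(\tau^{1-l})$. If $l=0$ it is bounded. Now $\nabla_n^j\p_\tau^kF(u)$, for $j+k\ge1$, is a sum of terms $F^{(i)}(u)$, $i\ge1$, times $i$ such derivatives of $u$. These contain $k$ derivatives in $\tau$ altogether. Each term is $O(\tau^{-i-1}\tau^{i-k})=O(\tau^{-k-1})$, uniformly in $t\in[0,1]$. The function $F(u)$ itself is bounded.

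(c) For the first function, differentiate under the integral sign. The $k$th derivative of the second is
\[
\int_{\tau_1}^\tau F^{(k)}(t)e^{-2(\tau-t)}\,dt+O(e^{-2\tau}).
\]
Splitting the integral at $\tau/2$ shows that this is bounded for $k=0$ and $O(\tau^{-k-1})$ for $k\ge1$. The claim for $e^{-2\tau}$ is immediate.
\end{proof}

{\bf Appendix B: The energy space.}

\begin{lemma}\label{space}
(a) $\cH$ is a Hilbert space in which $C_c^\infty(\Omega)$ is dense. Nonnegative elements are limits of nonnegative test functions, and $\eta_\rho\psi\to\psi$ in $\cH$ as $\rho\to\infty$.

(b) For $\psi\in\cH$,
\[
\|\psi\|_{L^4(\{r<3\})}^2+\|\psi\|_{L^6(\{r>3\})}^2+\int_{\{\xi<1/2\}}\frac{\psi^2}{\xi\ell^2}\,dx\le C\|\psi\|^2.
\]

(c) For finite $R$, the restriction map from $\cH$ to $L^2(\{2<r<R\})$ is compact.
\end{lemma}

\begin{proof}
For $r>3$ the matrix $D$ is uniformly elliptic and bounded. The $L^6$ estimate is then the Sobolev inequality in an exterior domain. It also gives
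\[
\|\psi\nabla\eta_\rho\|_{L^2}\le C\|\psi\|_{L^6(\{r>\rho\})}\to0,
\]
so $\eta_\rho\psi\to\psi$.

On the shell $0<\xi<2$ the energy is comparable to
\[
\int_{S^2}\int_0^2\big(\xi|\p_\xi\psi|^2+|\nabla_n\psi|^2\big)\,d\xi\,dn.
\]
Regard $\psi$ as a radial function of $w\in\R^2$, with $|w|=2\sqrt\xi$. Then $dw=4\pi\,d\xi$ and $\xi|\p_\xi\psi|^2=|\nabla_w\psi|^2$. The shell energy becomes the ordinary Dirichlet integral on the four-dimensional manifold $\{|w|<2\sqrt2\}\times S^2$. The contact surface corresponds to $\{w=0\}$, which has codimension two and hence zero capacity. So $\psi$ is an $H^1$ function on this manifold. By Poincar\'e's inequality and the $L^6$ bound on $1<\xi<2$, its $H^1$ norm is at most $C\|\psi\|$.

The four-dimensional Sobolev inequality and the logarithmic Hardy inequality in the $w$-plane now give (b). Rellich's theorem gives (c), and completeness follows from (b). For density, first truncate $\psi$ to a bounded function. Then multiply by $\eta_\rho$ and by a logarithmic cutoff at $w=0$, and mollify. These operations preserve nonnegativity.
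\end{proof}

\end{document}
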